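\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsthm,amsmath,amssymb,enumitem,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\tww}{\operatorname{tww}}
\newcommand{\mix}{\operatorname{mix}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\tO}{\widetilde O}
\newcommand{\bxi}{\bar\xi}

\title{Second-order term and fluctuations of the twin-width of random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ahn, Chakraborti, Hendrey, Kim, and Oum found that the twin-width of $G(n,p)$ changes its behavior at a density $p^*\approx0.4$, and computed its first two terms for $p^*<p\le1/2$. We determine the first two terms for every remaining constant~$p$. Below $p^*$ a new scale appears: with high probability the twin-width is $\tau(p)n-(\kappa(p)+o(1))n^{2/3}(\ln n)^{1/3}$, where $\tau(p)$ is the value of a linear program and $\kappa(p)>0$ is given by a variational formula. For $p^*\le p\le1/2$ we find the limiting distribution. The twin-width is asymptotically normal, with an explicit center and fluctuations of order $(n/\ln n)^{1/4}$.
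\end{abstract}

\section{Introduction}

Two disjoint vertex sets of a graph are \emph{mixed} if there is both an edge and a non-edge between them. In a partition of the vertex set, the \emph{red-degree} of a part is the number of other parts mixed with it. Start from the singletons and merge two parts at a time until one part remains. The \emph{width} of such a sequence is the largest red-degree that occurs in it. The \emph{twin-width} $\tww(G)$, defined by Bonnet, Kim, Thomass\'e, and Watrigant~\cite{BKTW}, is the least possible width.

We study $\tww(G(n,p))$ for constant $p$. Complementation preserves twin-width, so we assume $0<p\le1/2$ and write $q:=1-p$. The first bounds are due to Ahn, Hendrey, Kim, and Oum~\cite{AHKO}, and very sparse random graphs were treated by Hendrey, Norin, Steiner, and Turcotte~\cite{HNST}. For constant $p$, the strongest earlier result that we know is the following.

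\begin{theorem}[Ahn, Chakraborti, Hendrey, Kim, and Oum~\cite{ACHKO}]\label{thm:old}
There is a constant $p^*\in(0.4012,0.4013)$ such that, with high probability,
\begin{enumerate}[label=\rm(\arabic*)]
\item $\tww(G(n,p))=2pqn-(1+o(1))\sqrt{6pq(1-2pq)n\ln n}$ when $p^*<p\le1/2$;
\item $\tww(G(n,p))\ge2pqn+\Omega(n)$ when $0<p<p^*$.
\end{enumerate}
\end{theorem}

Their paper also reports independent work of Behague et al., which we have not seen. We sharpen both parts of Theorem~\ref{thm:old} and include the point $p=p^*$. First, we determine the second-order term below $p^*$. It is much larger than $\sqrt{n\ln n}$.

\begin{theorem}\label{thm:small}
Let $0<p<p^*$. The constants $\tau(p)$ and $\kappa(p)$ defined in \eqref{eq:tau} and \eqref{eq:kappa} satisfy $\tau(p)>2pq$ and $0<\kappa(p)<\infty$, and with high probability,
\[
\tww(G(n,p))=\tau(p)\,n-(\kappa(p)+o(1))\,n^{2/3}(\ln n)^{1/3}.
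\]
\end{theorem}

Second, from $p^*$ onwards we describe the twin-width down to its random fluctuations. Let $\Phi$ and $\varphi$ be the standard normal distribution function and density, let $\tO$ hide powers of $\ln n$, and put
\[
\sigma:=\sqrt{2pq(1-2pq)},\qquad z:=\sqrt{\ln\frac{(pqn)^3}{4\pi(1-2pq)}},\qquad y^*:=2pqn-\sigma z\sqrt n .
\]

\begin{theorem}\label{thm:clt}
Let $p^*\le p\le1/2$, and let $Z$ be the number of pairs $\{u,v\}$ of vertices of $G(n,p)$ with $|(N(u)\triangle N(v))\setminus\{u,v\}|\le y^*$.
\begin{enumerate}[label=\rm(\arabic*)]
\item With high probability, $\tww(G(n,p))=y^*-2p^2q^2Z+\tO(n^{1/6})$.
\item The variable $(\tww(G(n,p))-d_n)/\sqrt{v_n}$ converges in distribution to a standard normal variable, where
\[
d_n:=2pqn-\sigma\sqrt n\left(z+\frac{\Phi(-z)}{\varphi(z)}\right)
\quad\text{and}\quad
v_n:=2p^2q^2\sigma\sqrt{\frac{n}{3\ln n}}.
\]
\end{enumerate}
\end{theorem}

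For $p=1/2$ we have $z^2=3\ln n-\ln(128\pi)$. Since $\Phi(-z)/\varphi(z)\sim1/z$, we obtain the following.

\begin{corollary}
The twin-width of $G(n,1/2)$ is asymptotically normal on the scale $\frac14(n/(3\ln n))^{1/4}$, and with high probability it equals
\[
\frac n2-\frac{\sqrt{3n\ln n}}2+\frac{\ln(128\pi)-2+o(1)}{4}\sqrt{\frac n{3\ln n}}.
\]
\end{corollary}

We do not have a closed form for $\kappa(p)$, and we do not determine the limiting distribution for $p<p^*$.

Several ideas of~\cite{ACHKO} are used below: the role of the first $n^{1/2+o(1)}$ merges, the sequence through parts of sizes three and four, the omission of a few bad merges, and the study of the first time at which many vertices lie in large parts. In Theorem~\ref{thm:clt}, each merged pair makes further pairs available, and this process has to pass a bottleneck. The mechanism resembles the one found in bootstrap percolation by Janson, \L uczak, Turova, and Vallier~\cite{JLTV}.

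\medskip
\noindent\textbf{Organization.}
Section~\ref{sec:prelim} collects the tools and defines $\tau$ and $\kappa$. We prove the upper bounds in Section~\ref{sec:upper} and the lower bounds in Section~\ref{sec:lower}. Three probabilistic lemmas are proved in the appendices.

\section{Preliminaries}\label{sec:prelim}

Throughout, $p\in(0,1/2]$ is fixed, $G:=G(n,p)$, and $n$ is large. Implicit constants may depend on $p$ and on other fixed data. An event holds \emph{with very high probability} if it fails with probability $n^{-\omega(1)}$. We write
\[
f(j):=1-p^j-q^j,\quad \theta:=2pq,\quad K:=\Big\lfloor\frac1{pq}\Big\rfloor+1,\quad \eta:=\Big(\frac{\ln n}n\Big)^{1/3},\quad g:=\eta n .
\]
Thus $K\ge5$, $2/K<\theta$, $g=n^{2/3}(\ln n)^{1/3}$, and $\eta^2g=\ln n$.

\begin{lemma}[{\cite[Lemmas 2.12 and 3.3]{ACHKO}}]\label{lem:old}
We have $f(i)+f(j)>f(i+j)$ for all integers $i,j\ge2$. If $p^*\le p\le1/2$, then $\alpha:=pq/(2f(3)-f(6))$ satisfies
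\[
1/3<\alpha<1/2,\qquad (3\alpha-1)f(8)+(1-2\alpha)f(12)\le\theta,\qquad (1-\alpha)/2<\theta .
\]
\end{lemma}

\subsection{Twin-width}

For disjoint sets $S$ and $B$, let $\mix(S,B)$ be $1$ if they are mixed and $0$ otherwise. Let $r(S):=\sum_{v\notin S}\mix(S,\{v\})$. A \emph{merge} is a set $C$ together with a split into two nonempty sets $A$ and $B$. If $S\cap C=\emptyset$, let
\[
\xi(S,C):=\mix(S,A)+\mix(S,B)-\mix(S,C)\in\{-1,0,1\}.
\]
When $|S|=k\ge2$, its expectation is
\[
\gamma_k(C):=f(k|A|)+f(k|B|)-f(k|C|),
\]
which is positive by Lemma~\ref{lem:old}. Let $\bxi(S,C):=\xi(S,C)-\gamma_k(C)$. If $S$ meets $C$, we set $\xi(S,C)=\bxi(S,C)=0$.

After merges $C_1,\dots,C_j$ have been performed, the red-degree of a part $S$ is
\begin{equation}\label{eq:formal}
r(S)-\sum_{i\le j}\xi(S,C_i).
\end{equation}
For an arbitrary set $S$ we call \eqref{eq:formal} its \emph{formal degree}. If $S$ and all parts have size at most $K$, it is within $O(1)$ of the number of parts disjoint from $S$ and mixed with $S$. Its deterministic counterpart is
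\begin{equation}\label{eq:mean}
f(k)n-\sum_{i\le j}\gamma_k(C_i)=\sum_Bf(k|B|),
\end{equation}
where $B$ ranges over the current parts. Since $f$ is strictly increasing, there is a constant $\beta>0$ such that, for $2\le k<K$ and every partition into parts of size less than $K$,
\begin{equation}\label{eq:gap}
\sum_Bf(k|B|)\le\sum_Bf((k+1)|B|)-\beta n .
\end{equation}

A \emph{plan} is a list of merges of size less than $K$ that can be performed in order, starting from the singletons. A final part of a plan, together with the merges inside it, is a \emph{tree}. We write $|T|$ for the number of vertices of a tree $T$. The next observation follows from \eqref{eq:formal}.

\begin{observation}\label{obs}
Deleting all merges of some trees of a plan leaves a plan. At each moment, this changes the red-degree of a surviving part by at most the number of deleted merges.
\end{observation}

\subsection{Probabilistic tools}

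We use the inequalities of Hoeffding, Bernstein, and McDiarmid in their standard forms. With very high probability,
\begin{equation}\label{eq:r}
\Delta(G)=pn+o(n)\quad\text{and}\quad r(S)=f(|S|)n+O(\sqrt{n\ln n})\ \text{ whenever } 2\le|S|\le K .
\end{equation}
The next lemma applies also to merges that are chosen after seeing $G$.

\begin{lemma}\label{lem:uniform}
With high probability the following holds. Let $C_1,\dots,C_m$ be merges and let $\mathcal S$ be a family of sets, all with sizes in $[2,K]$. Suppose that every vertex lies in at most $K$ of the merges and in at most $K$ members of $\mathcal S$. Then all but at most $\ln^6n$ sets $S\in\mathcal S$ satisfy
\[
\Big|\sum_{i\le j}\bxi(S,C_i)\Big|\le\frac j{\ln n}+\ln^6n\qquad\text{for all }j\le m.
\]
In particular, these sets satisfy $\sum_{i\le j}\xi(S,C_i)\ge(1-o(1))\sum_{i\le j}\gamma_{|S|}(C_i)-\tO(1)\ge-\tO(1)$.
\end{lemma}
\begin{proof}
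Let $b:=\lceil\ln^4n\rceil$. A violating index $j$ is at least $\frac12\ln^6n$. So if the conclusion fails, there are an integer $J\ge b$ and $b$ sets $S$ with violating indices $j_S\in[J,2J)$ whose sums have the same sign. The total of these sums has absolute value at least $bJ/\ln n$.

There are $n^{O(J)}$ choices for these sets, their indices, and the relevant merges. For a fixed choice, the total has mean zero and depends on $O(bJ)$ potential edges, each of which affects it by $O(1)$. McDiarmid's inequality bounds the probability by $\exp(-\Omega(bJ/\ln^2n))=\exp(-\Omega(J\ln^2n))$. Now take a union bound.
\end{proof}

We always assume that \eqref{eq:r} and Lemma~\ref{lem:uniform} hold for $G$ when we analyze a sequence of merges.

The next two lemmas concern a random matrix with independent Bernoulli$(p)$ entries and at most $n$ columns. Its rows are divided into at most $n^{0.8}$ \emph{blocks}, each with fewer than $K$ rows. Given $N\ge1$ disjoint ordered $t$-tuples of columns, let $\hat\nu_R$ be the empirical distribution of the $N$ submatrices that they cut out of a block $R$. We write $\mu$ for the Bernoulli$(p)$ product distribution on matrices of the relevant shape, and $\KL$ for relative entropy. Pinsker's inequality states that $\|\nu-\nu'\|_1^2\le2\KL(\nu\|\nu')$.

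\begin{lemma}\label{lem:entropy}
With probability at least $1-e^{-n}$, for all $1\le t<K$ and all families of $N\ge 1$ disjoint ordered $t$-tuples of columns,
\[
\sum_R\KL(\hat\nu_R\|\mu)\le(t-1)\ln n+3n/N .
\]
\end{lemma}
\begin{proof}
For given $t$ and $N$ there are at most $n^{tN}/N!\le n^{(t-1)N}e^n$ families. For each family, the list $(\hat\nu_R)_R$ has $e^{o(n)}$ possible values. Each value has probability at most $\exp(-N\sum_R\KL(\hat\nu_R\|\mu))$, by the method of types~\cite[Theorem 11.1.4]{CT}. The union bound gives a failure probability of at most $e^{-2n+o(n)}$.
\end{proof}

For a function $\psi$ of a matrix with $t$ columns and $W\subseteq[t]$, let $\psi^W$ be its conditional expectation under $\mu$ given the columns in $W$. A finite family $(\psi_i)$ of such functions is \emph{admissible} for positive masses $(m_i)$ if
\begin{equation}\label{eq:adm}
\frac12\sum_im_i\,\E\big[(\psi_i^W)^2\big]\le|W|-1\qquad\text{for all nonempty }W\subseteq[t].
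\end{equation}
The case $|W|=1$ forces $\psi_i^{\{v\}}=0$, and hence $\E\psi_i=0$. The following converse of Lemma~\ref{lem:entropy} is proved in Appendix~\ref{app:plant}.

\begin{lemma}\label{lem:plant}
Fix $2\le t<K$ and an admissible family $(\psi_i)$ with masses $(m_i)$. Suppose that there are $tN$ columns, where $N=\Theta(n)$, and $\lfloor m_ig\rfloor$ blocks of type $i$, each with as many rows as the argument of $\psi_i$. For a block $R$ of type $i$, let $\nu_R:=(1+\eta\psi_i)\mu$. With high probability, the columns can be partitioned into ordered $t$-tuples so that $\sum_R\|\hat\nu_R-\nu_R\|_1^2=o(\ln n)$. In particular, $\|\hat\nu_R-\nu_R\|_1=o(\eta)$ for all but $o(g)$ blocks.
\end{lemma}

\subsection{The constants $\tau$ and $\kappa$}

Let $\mathcal T$ contain one tree $T$, on the vertex set $[|T|]$, from each isomorphism class with $1\le|T|<K$. Let $\Pi_k(T)$ be the partition obtained by performing the merges of $T$ of size less than $k$. A \emph{profile} is a vector $x\in\mathbb R_{\ge0}^{\mathcal T}$ with $\sum_Tx_T|T|=1$. It describes a plan with about $x_Tn$ copies of each $T$. Let
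\begin{equation}\label{eq:tau}
D_k(T):=\sum_{B\in\Pi_k(T)}f(k|B|),\qquad D_k(x):=\sum_Tx_TD_k(T),\qquad
\tau:=\min_x\max_{3\le k<K}D_k(x).
\end{equation}
By \eqref{eq:mean}, $D_k(x)n$ is the typical formal degree of a $k$-set once all merges of size less than $k$ are done.

Let $X^*$ be the set of profiles with $D_k(x)\le\tau$ for all $3\le k\le K$. Let $\Lambda$ be the set of probability vectors $(\lambda_k)_{3\le k<K}$ such that
\[
\pi_\lambda(T):=\sum_k\lambda_kD_k(T)-\tau|T|\ge0\qquad\text{for all }T\in\mathcal T.
\]
These are the optimal dual solutions of \eqref{eq:tau}, so $\Lambda$ is nonempty and compact.

A \emph{scheme} over a profile $x$ consists of finitely many trees $T_i\in\mathcal T$, not necessarily distinct, masses $m_i>0$, and real functions $\psi_{i,T}$ of a $|T_i|\times|T|$ zero-one matrix for $T\in\mathcal T$. We require that $(\psi_{i,T})_i$ is admissible for every $T$. We view the matrix as the adjacency matrix between disjoint copies of $T_i$ and $T$. The \emph{gain} of a merge $S$ of $T_i$ with $|S|\ge3$ is
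\[
u_{i,S}:=\sum_Tx_T\,\E[\psi_{i,T}\,\Xi_{S,T}],\qquad\text{where}\quad
\Xi_{S,T}:=\sum_{C\text{ a merge of }T,\ |C|<|S|}\xi(S,C).
\]
For $3\le k<K$, the \emph{saving} at size $k$ is
\begin{equation}\label{eq:saving}
e_k:=\inf_{u\ge0}\Big(u+\sum_{(i,S):\ |S|=k,\ u_{i,S}>u}m_i\gamma_k(S)\Big).
\end{equation}
Finally, let
\begin{equation}\label{eq:kappa}
\kappa:=\sup\ \min_{\lambda\in\Lambda}\Big(\sum_k\lambda_ke_k-\sum_im_i\pi_\lambda(T_i)\Big),
\end{equation}
where the supremum is over all $x\in X^*$ and all schemes over $x$. We call the minimum in \eqref{eq:kappa} the \emph{value} of the scheme. Both $\tau$ and $\kappa$ depend only on $p$. The overview in Section~\ref{sec:upper} explains these definitions.

\begin{lemma}\label{lem:const}
\begin{enumerate}[label=\rm(\roman*)]
\item For every profile $x$ there is a profile $x'$ with $D_K(x')\le2/K$ and $D_k(x')\le D_k(x)$ for all $3\le k\le K$.
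\item Suppose that $D_k(x)\le\delta$ for all $3\le k\le K$. There is a scheme over $x$ such that $x_{T_i}>0$ for all $i$, and $e_k>0$ for every $k<K$ with $D_k(x)=\delta$.
\item If $\tau\ge\theta$, then $X^*\ne\emptyset$ and $0<\kappa<\infty$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Repeatedly replace a tree with fewer than $K/2$ vertices by half as many copies of the tree that joins two copies of it. No $D_k$ increases, because $\gamma_k>0$. At the end, $D_K(x')\le\sum_Tx'_T\le2/K$.

(ii) Let $k<K$ and $D_k(x)=\delta$. Some tree $T_k$ in the support of $x$ has a merge $S$ of size $k$, as otherwise $D_{k+1}(x)>D_k(x)$. Give $T_k$ mass $1$. Let $\Xi'_{S,T}$ be the projection of $\Xi_{S,T}$ onto the orthogonal complement, in $L^2(\mu)$, of the sums of functions of single columns. Let $\psi_{k,T}:=\varepsilon\Xi'_{S,T}$. For small $\varepsilon>0$, doing this for all such $k$ defines a scheme, and $u_{k,S}=\varepsilon\sum_Tx_T\E[(\Xi'_{S,T})^2]$.

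We claim that $\Xi'_{S,T}\neq0$ whenever $|T|\ge2$. We have
\[
\Xi_{S,T}=\sum_v\mix(S,\{v\})-\sum_{B\in\Pi_k(T)}\mix(S,B).
\]
Take two columns forming a merge of $T$, let each of them be either all ones or nonconstant on $S$, and let all other entries be $1$. The last sum takes the values $0,1,1,1$, so it is not additive in the columns. This proves the claim. Hence $u_{k,S}>0$ and $e_k\ge\min\{u_{k,S},\gamma_k(S)\}>0$.

(iii) By (i), there is $x\in X^*$. For $\lambda\in\Lambda$,
\[
0\le\sum_Tx_T\pi_\lambda(T)=\sum_k\lambda_k(D_k(x)-\tau)\le0.
\]
So $\pi_\lambda$ vanishes on the support of $x$, and $\lambda_k=0$ unless $D_k(x)=\tau$. The scheme from (ii) therefore has positive value. For any scheme, \eqref{eq:adm} and the Cauchy--Schwarz inequality bound $\sum_{i,S}m_iu_{i,S}^2$ by a constant depending only on $p$. Taking $u=1$ in \eqref{eq:saving} bounds every $e_k$, and so $\kappa<\infty$.
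\end{proof}

\subsection{Pairs of near twins}

In this subsection, $p\ge p^*$. A pair of vertices is also regarded as a merge. For a pair $P$ we have $\gamma_2(P)=2f(2)-f(4)=2p^2q^2=:c$. Let
\[
F(y):=\frac{n^2}2\,\Phi\Big(\frac{y-\theta n}{\sigma\sqrt n}\Big),\qquad s(y):=|F(y)-F(y^*)|,
\]
and define $y_1<y_2<y_3$ by $F(y_i)=i\sqrt n\ln^2n$. The choice of $z$ gives
\begin{equation}\label{eq:ystar}
cF'(y^*)=1,\qquad d_n=y^*-cF(y^*),\qquad c^2F(y^*)\sim v_n .
\end{equation}
For $y\le y_3+\tO(1)$ we have $F'(y)=\tO(1)$ and $F''(y)\ge F'(y)/\sqrt n$. Regard $y-cF(y)$ as a function of $F(y)$. Its derivative vanishes at $F(y^*)$, and its second derivative is $-F''/(F')^3$. Hence
\begin{equation}\label{eq:parabola}
y-cF(y)\le y^*-cF(y^*)-s(y)^2/\tO(\sqrt n)\qquad\text{for }y\le y_1 .
\end{equation}

The next two lemmas are proved in Appendix~\ref{app:twins}. The first replaces $r(Q)$ by a corrected value $\rho(Q)$, which accounts for the noise caused by the other merged pairs.

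\begin{lemma}\label{lem:rho}
With high probability, one can assign a real number $\rho(Q)$ to every pair $Q$ so that the sets $U(y):=\{Q:\rho(Q)\le y\}$ satisfy the following, uniformly for $y\le y_1$.
\begin{enumerate}[label=\rm(\roman*)]
\item Every vertex lies in at most four pairs of $U(y_1)$, and only $\tO(n^{1/9})$ pairs of $U(y_1)$ meet another pair of $U(y_1)$.
\item $|U(y)|=Z+F(y)-F(y^*)+\tO(\sqrt{s(y)}+n^{0.15})$.
\item For every pair $Q$, $\ r(Q)-\sum_{P\in U(y)}\xi(Q,P)=\rho(Q)-c|U(y)|+\tO(\sqrt{s(y)}+n^{0.15})$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:poisson}
The variable $(Z-F(y^*))/\sqrt{F(y^*)}$ converges in distribution to a standard normal variable. In particular, $Z\le\sqrt n$ with high probability.
\end{lemma}

\section{Upper bounds}\label{sec:upper}

\noindent\textbf{Overview.}
We perform the merges of a plan in increasing order of size. Among the parts of size $k$, the earliest have the largest red-degrees, since each merge lowers the later red-degrees by a constant on average. To save order $g$ in the width, it is enough to help the first $O(g)$ parts of each size.

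We place these parts in fixed trees, called \emph{seeds}. We then group the other vertices into trees according to their neighbors in the seeds. This choice has entropy of order $n\ln n$. Lowering $g$ red-degrees by $g$ each costs entropy of order $g\cdot g^2/n$, which explains why $g^3=n^2\ln n$. In a scheme, $m_ig$ is the number of seeds of type $i$, and $\eta\psi_{i,T}$ is the bias between such a seed and the trees of shape $T$. The term $\pi_\lambda(T_i)$ is the price of using a seed whose shape is not optimal for \eqref{eq:tau}.

\subsection{Finding a plan}

\begin{proposition}\label{prop:plan}
Fix a profile $x$ and a scheme over $x$. Let $x^{(n)}\to x$ be profiles with $x^{(n)}_T\ge\eta\sum_{i:T_i=T}m_i$ for all $T$. Let $\delta=\delta(n)$ satisfy
\[
D_k(x^{(n)})\le\delta+\eta e_k\quad(3\le k<K)\qquad\text{and}\qquad D_K(x)\le\delta+o(1).
\]
With high probability, there is a plan with at most $(2/K+o(1))n$ trees in which every part of size at least $3$ always has red-degree at most $\delta n+o(g)$.
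\end{proposition}
\begin{proof}
We construct a plan in four steps.
\begin{enumerate}[label=\bf Step \arabic*.,leftmargin=*]
\item Fix $\lfloor m_ig\rfloor$ copies of $T_i$ for each $i$, all disjoint. These are the seeds. For each $T$, fix a further class of $n_T|T|$ vertices, where $n_T$ is $\lfloor x^{(n)}_Tn\rfloor$ minus the number of seeds of shape $T$. This leaves $O(1)$ vertices.
\item Divide each class into $n_T$ copies of $T$. These copies form the \emph{bulk}. If $x_T>0$ and $|T|\ge2$, apply Lemma~\ref{lem:plant} with $(\psi_{i,T})_i$ to the adjacency matrix between the seeds and the class. Otherwise use a fixed division.
\item For a merge $S$ with $|S|\ge3$ in a seed of type $i$, let $u(S):=u_{i,S}$. For all other merges let $u(S):=0$. In \emph{phase} $k=2,\dots,K-1$, perform the merges of size $k$ in nonincreasing order of $u$.
\item While there are two parts of size less than $K/2$, merge them.
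\end{enumerate}
At most $2n/K+1$ parts remain. By Observation~\ref{obs}, it suffices to prove the red-degree bound for all but $o(g)$ merges $S$ of size at least $3$, since we may then delete the trees containing the exceptions.

We claim that all but $o(g)$ merges $S$ of phase $k\ge3$ satisfy
\begin{equation}\label{eq:start}
r(S)-\sum_{C\text{ before phase }k}\xi(S,C)=D_k(x^{(n)})n-u(S)g+o(g).
\end{equation}
By \eqref{eq:mean} and \eqref{eq:r}, we have to show that the corresponding sum of $\bxi(S,C)$ is $u(S)g+o(g)$. By Lemma~\ref{lem:uniform}, the $O(g)$ merges $C$ in seeds contribute $o(g)$, except for $\tO(1)$ sets $S$. It remains to consider the merges $C$ in the bulk.

The plan is independent of the edges inside the bulk. So if $S$ is in the bulk, then the other bulk trees contribute independent bounded terms of mean zero. Their sum is $O(\sqrt{n\ln n})$ for every such $S$, with high probability. Now let $S$ be in a seed of type $i$. The same estimate applies to the classes with a fixed division. By Lemma~\ref{lem:plant}, for all but $o(g)$ seeds, each other class contributes
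\[
n_T\big(\eta\,\E[\psi_{i,T}\Xi_{S,T}]+o(\eta)\big).
\]
These contributions add up to $u_{i,S}g+o(g)$, which proves \eqref{eq:start}.

Let $A(S)$ be the sum of $\gamma_k(C)$ over the merges $C$ preceding $S$ in phase $k$. Apply Lemma~\ref{lem:uniform} to the list of all merges from phase $k$ onwards. With $\tO(1)$ further exceptions, the red-degree of $S$ is always at most
\begin{equation}\label{eq:life}
D_k(x^{(n)})n-u(S)g-(1-o(1))A(S)+o(g).
\end{equation}
If $u(S)\ge0$, then $u(S)g+A(S)\ge e_kg-O(1)$ by \eqref{eq:saving} and the order in Step~3. So \eqref{eq:life} is at most $\delta n+o(g)$. If $u(S)<0$, then all but $O(g)$ merges of phase $k$ precede $S$. By \eqref{eq:mean} and \eqref{eq:gap}, the quantity \eqref{eq:life} is then at most $(D_{k+1}(x)-\beta+o(1))n<\delta n$.

Finally, by Lemma~\ref{lem:uniform}, \eqref{eq:mean}, and \eqref{eq:gap}, all but $\tO(1)$ parts created in Step~4 always have red-degree at most $(D_K(x)-\beta+o(1))n<\delta n$.
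\end{proof}

The next lemma handles the parts of sizes one and two. It also lets us put some carefully chosen pairs first.

\begin{lemma}\label{lem:finish}
With high probability the following holds. Consider a plan with at most $(2/K+o(1))n$ trees and at most $hn$ merges of size two, in which all parts of size at least $3$ have red-degree at most $w_3$. Let $\mathcal M$ be a possibly empty list of at most $n^{0.6}$ disjoint pairs, such that merging them in order gives red-degrees at most $w_2$. Then $\tww(G)$ is at most the maximum of
\begin{gather*}
w_3+O(n^{0.6}),\qquad w_2+\tO(1),\qquad \theta n+O(\sqrt{n\ln n})-\Omega(|\mathcal M|),\\
(\min\{p,h\}+o(1))n,\qquad(2/K+o(1))n .
\end{gather*}
\end{lemma}
\begin{proof}
Delete the trees that meet a pair of $\mathcal M$, and put $\mathcal M$ at the front of the plan. Apply Lemma~\ref{lem:uniform} to the resulting list, with $\mathcal S$ its merges of size two. Delete the $\tO(1)$ trees that contain an exceptional pair. Perform the remaining merges, and then finish arbitrarily.

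By \eqref{eq:formal} and Observation~\ref{obs}, the first number bounds the red-degrees of parts of size at least $3$ in the new plan. The second bounds the red-degrees of pairs while $\mathcal M$ is performed. After $j\ge|\mathcal M|$ merges of the list, a surviving pair has red-degree at most $\theta n+O(\sqrt{n\ln n})-\Omega(j)$, by \eqref{eq:r} and Lemma~\ref{lem:uniform}. This gives the third number. The red-degree of a singleton is at most its degree in $G$, and at most the number of parts of size at least two. This gives the fourth. The fifth bounds the number of parts during the arbitrary finish.
\end{proof}

\subsection{Proofs of the upper bounds}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:small}]
Suppose first that $\tau\le\theta$. By Lemma~\ref{lem:const}(i), some profile satisfies $D_k(x)\le\theta$ for all $3\le k\le K$. Apply Proposition~\ref{prop:plan} with the empty scheme and $\delta=\theta$, and then Lemma~\ref{lem:finish} with $\mathcal M$ empty. As $p\le\theta$, we get $\tww(G)\le\theta n+o(n)$, contrary to Theorem~\ref{thm:old}(2). Thus $\tau>\theta$, and $0<\kappa<\infty$ by Lemma~\ref{lem:const}(iii).

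Fix $x\in X^*$ and a scheme over $x$ of value $\kappa'$. Let $a_k:=e_k-\sum_im_i(D_k(T_i)-\tau|T_i|)$, so that $\kappa'=\min_{\lambda\in\Lambda}\sum_k\lambda_ka_k$. By the minimax theorem,
\[
\min_{x'}\max_{3\le k<K}\big(D_k(x')-\sqrt\eta\,a_k\big)
=\max_\lambda\Big(\min_{x'}\sum_k\lambda_kD_k(x')-\sqrt\eta\sum_k\lambda_ka_k\Big),
\]
where $\lambda$ ranges over all probability vectors. The inner minimum on the right is continuous in $\lambda$. It is at most $\tau$, with equality exactly on $\Lambda$. So the maximizers approach $\Lambda$ as $\eta\to0$, and both sides are at most $\tau-(\kappa'-o(1))\sqrt\eta$. Let $x'$ attain the minimum on the left, and put
\[
x^{(n)}:=\Big(1-\sqrt\eta-\eta\sum_im_i|T_i|\Big)x+\sqrt\eta\,x'+\eta\sum_im_i\mathbf 1_{T_i}.
\]
These profiles tend to $x$. Substitution gives $D_k(x^{(n)})\le\tau-(\kappa'-o(1))\eta+\eta e_k$ for $3\le k<K$. Proposition~\ref{prop:plan} and Lemma~\ref{lem:finish}, again with $\mathcal M$ empty, show that $\tww(G)\le\tau n-(\kappa'-o(1))g$ with high probability. We may take $\kappa'$ arbitrarily close to $\kappa$.
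\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:clt}(1)]
Let $\mathcal M$ list the pairs of $U(y_1)$ that meet no other pair of $U(y_1)$, in nondecreasing order of $\rho$. By Lemmas~\ref{lem:rho} and~\ref{lem:poisson}, $|\mathcal M|\sim\sqrt n\ln^2n$.

Suppose that a pair with $\rho$-value $y$ has just been merged. Lemma~\ref{lem:rho}(ii), applied at $y$ and just below $y$, bounds the number of pairs with this value. Together with (i), it shows that the set of merged pairs differs from $U(y)$ in $\tO(\sqrt{s(y)}+n^{0.15})$ pairs. Every merged pair $Q$ has $\rho(Q)\le y$. So by (ii), (iii), and \eqref{eq:parabola}, its red-degree is at most
\begin{align*}
y-c\big(Z+F(y)-F(y^*)\big)+\tO\big(\sqrt{s(y)}+n^{0.15}\big)
&\le y^*-cZ-\frac{s(y)^2}{\tO(\sqrt n)}+\tO\big(\sqrt{s(y)}+n^{0.15}\big)\\
&\le y^*-cZ+\tO(n^{1/6})=:w_2 .
\end{align*}
Singletons have red-degree at most $|\mathcal M|$ during these merges. Note that $w_2=\theta n-O(\sqrt{n\ln n})$.

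For the remaining merges we use the proportions from~\cite{ACHKO}. Let $x$ give weight $1-2\alpha$ to the tree on three vertices and weight $(3\alpha-1)/2$ to the tree that joins two pairs. By Lemma~\ref{lem:old}, this is a profile with
\[
D_3(x)=(1-2\alpha)f(3)+\alpha f(6)=\theta,\qquad D_4(x)\le\theta,\qquad D_k(x)\le\frac{1-\alpha}2<\theta\quad(k\ge5).
\]
By Lemma~\ref{lem:const}(ii), Proposition~\ref{prop:plan} applies with $x^{(n)}=x$ and $\delta=\theta-\varepsilon\eta$ for some constant $\varepsilon>0$. This holds even when $p=p^*$. The plan constructed there has $w_3=\theta n-\Omega(g)$ and at most $\alpha n+O(1)$ merges of size two. We have $\min\{p,\alpha\}<\theta$, because $p<\theta$ for $p<1/2$, and $\alpha<1/2=\theta$ for $p=1/2$. Hence the largest number in Lemma~\ref{lem:finish} is $w_2+\tO(1)$.
\end{proof}

\section{Lower bounds}\label{sec:lower}

\subsection{When $p$ is at least $p^*$}

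We show that a sequence of small width cannot get far beyond the pairs in $U(y^*)$.

\begin{proof}[Proof of Theorem~\ref{thm:clt}]
Let $U:=U(y^*)$ and $b:=\lfloor\ln^6n\rfloor+1$. Consider a sequence of merges of minimum width. We may assume that its width is at most $\theta n$. The first part of size at least $3$ has size $3$ or $4$. If it is created at step $j$, then its red-degree is at least $3pqn-j-o(n)$, by \eqref{eq:formal} and \eqref{eq:r}. So the first $|U|+b=O(\sqrt n)$ steps merge disjoint pairs. Let $Q_1,\dots,Q_b$ be the first $b$ of these pairs that lie outside $U$.

List the pairs of $U$ that are not merged in these steps, followed by the other pairs of $U$ in reverse order of merging. When $Q_j$ is created, the unmerged pairs of $U$ form an initial segment of this list. By Lemmas~\ref{lem:uniform} and~\ref{lem:rho}(i), there is $j$ such that the sum of $\xi(Q_j,P)$ over this segment is at least $-\tO(1)$. By Lemma~\ref{lem:rho}(ii) and (iii), the red-degree of $Q_j$ at its creation is at least
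\[
r(Q_j)-\sum_{P\in U}\xi(Q_j,P)-b-\tO(1)\ge\rho(Q_j)-cZ-\tO(n^{0.15}).
\]
Since $\rho(Q_j)>y^*$, this completes the proof of (1).

By (1) and \eqref{eq:ystar}, with high probability $\tww(G)-d_n=-c(Z-F(y^*))+o(\sqrt{v_n})$. Now (2) follows from Lemma~\ref{lem:poisson}.
\end{proof}

\subsection{When $p$ is less than $p^*$}

\noindent\textbf{Overview.}
We extract a profile and a scheme from an optimal sequence. The seeds are the trees containing the earliest merges of each size, and the functions $\psi_{i,T}$ are read off from empirical distributions. Lemma~\ref{lem:entropy} shows that these functions are almost admissible. We then show that the width is at least $\tau n$ minus $g$ times the value of this scheme, up to $o(g)$.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:small}]
There are $e^{o(n)}$ families of at most $n^{0.8}$ disjoint ordered vertex sets of size less than $K$. So we may assume that, for each such family, Lemma~\ref{lem:entropy} holds for the adjacency matrix with these sets as blocks and all other vertices as columns. Consider a sequence of width $d\le\tau n$. All estimates below are uniform over such sequences.

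\medskip
\noindent\textbf{Step 1. The profile.}
For $3\le k\le K$, let $t_k$ be the first time at which at least $\sqrt n$ vertices lie in parts of size at least $k$. At that time at most $\sqrt n+2K$ vertices do so. The merges of size less than $K$ performed by time $t_K$ form a plan. From now on, merges and formal degrees refer to this plan. Let $x_Tn$ be the number of its trees of shape $T$.

Up to time $t_K$, the partition given by the plan agrees with the actual partition outside $O(\sqrt n)$ vertices. So any set of size at most $K$ inside an actual part has formal degree at most $d+O(\sqrt n)$.

Let $H_k(t)$ be the quantity \eqref{eq:mean} at time $t$. At time $t_k$ the actual parts contain $\Omega(\sqrt n)$ disjoint $k$-sets. By \eqref{eq:r} and Lemma~\ref{lem:uniform}, one of them has formal degree $H_k(t_k)+o(n)$. Only $O(\sqrt n)$ merges of size at least $k$ have occurred by then. Therefore
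\begin{equation}\label{eq:first}
D_k(x)n-O(\sqrt n)\le H_k(t_k)\le d+o(n)\qquad(3\le k\le K).
\end{equation}
By compactness, $x$ is within $o(1)$ of some $x^0\in X^*$.

Call $k\in\{3,\dots,K-1\}$ \emph{active} if $D_k(x)n>d$. For active $k$, \eqref{eq:gap} and \eqref{eq:first} give
\[
H_k(t_{k+1})\le H_{k+1}(t_{k+1})-\beta n\le D_k(x)n-\beta n+o(n).
\]
Only $O(\sqrt n)$ merges of size greater than $k$ occur by time $t_{k+1}$. So $\Omega(n)$ merges of size $k$ occur by then. Let $S_{k,1},\dots,S_{k,m}$ be the first $m:=\lceil g\sqrt{\ln n}\rceil$ of them. The \emph{seeds} are the trees containing some $S_{k,j}$ with $k$ active. The other trees form the \emph{bulk}.

\medskip
\noindent\textbf{Step 2. Red-degrees in the seeds.}
Let $S=S_{k,j}$, and consider the time of its creation. Apply Lemma~\ref{lem:uniform} to three lists. For all but $\tO(1)$ values of $j$, the following hold.
\begin{itemize}
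\item The sum of $\xi(S,C)$ over the merges of size less than $k$ that have not yet occurred is at least $-\tO(1)$. Here we list the merges of size less than $k$ in reverse order.
\item The sum of $\bxi(S,C)$ over all merges of size less than $k$ in seeds is $O(m/\ln n)=o(g)$.
\item The sum of $\bxi(S,S_{k,j'})$ over $j'<j$ is $o(g)$.
\end{itemize}
For these $j$, the bound on the formal degree of $S$ yields
\begin{equation}\label{eq:seed}
d\ge D_k(x)n-\hat u(S)g-\sum_{j'<j}\gamma_k(S_{k,j'})-o(g),
\quad\text{where}\quad
\hat u(S):=\frac1g\sum_{\substack{C\text{ in the bulk}\\|C|<|S|}}\bxi(S,C).
\end{equation}

\medskip
\noindent\textbf{Step 3. The scheme.}
Index the seeds by $i$, let $T_i$ be the shape of seed $i$, and let $m_i:=1/g$. Let $n_T=(x^0_T+o(1))n$ be the number of bulk trees of shape $T$. Write the empirical distribution of the adjacency matrices between seed $i$ and these trees as $(1+\eta\hat\psi_{i,T})\mu$, with $\hat\psi_{i,T}:=0$ if $n_T=0$. For a merge $S$ of seed $i$,
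\[
\hat u(S)=\sum_T\frac{n_T}n\,\E[\hat\psi_{i,T}\Xi_{S,T}].
\]
For a family $\psi=(\psi_i)$, write $\|\psi\|^2:=\frac1g\sum_i\E\psi_i^2$, and let $\hat\psi_T:=(\hat\psi_{i,T})_i$. Lemma~\ref{lem:entropy} and Pinsker's inequality give
\[
\|\hat\psi_T\|^2=O\Big(1+\frac n{n_T\ln n}\Big)\qquad\text{if }n_T>0.
\]
Call $T$ \emph{common} if $n_T\ge n/\sqrt{\ln n}$. Then $\|\hat\psi_T\|=O(1)$ for common $T$, and $(n_T/n)\|\hat\psi_T\|=o(1)$ for all other $T$.

Discard the seeds with $\max|\hat\psi_{i,T}|>\ln n$ for some common $T$. There are $O(g/\ln^2n)$ of them. From now on, $i$ ranges over the remaining seeds. For common $T$ and nonempty $W\subseteq[|T|]$, Taylor expansion gives
\[
\KL\big((1+\eta\hat\psi^W_{i,T})\mu\,\big\|\,\mu\big)=(1+o(1))\tfrac12\eta^2\,\E[(\hat\psi^W_{i,T})^2].
\]
Lemma~\ref{lem:entropy}, applied to the vertices in positions $W$ of the bulk trees of shape $T$, now shows that
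\[
\tfrac12\|\hat\psi_T^W\|^2\le|W|-1+o(1).
\]
For common $T$, let $\psi_{i,T}:=(1-\zeta)(\hat\psi_{i,T}-\sum_v\hat\psi_{i,T}^{\{v\}})$. For other $T$, let $\psi_{i,T}:=0$. The subtraction is an orthogonal projection that commutes with conditioning on columns. So for a suitable $\zeta=o(1)$ these families are admissible, and they form a scheme over $x^0$.

Since $\|\hat\psi_T^{\{v\}}\|=o(1)$ for common $T$, we have $\|x^0_T\psi_T-(n_T/n)\hat\psi_T\|=o(1)$ for every $T$. Hence the gains of the scheme satisfy
\begin{equation}\label{eq:l2}
\sum_{i,S}(u_{i,S}-\hat u(S))^2=o(g)\qquad\text{and}\qquad\sum_{i,S}u_{i,S}^2=O(g).
\end{equation}

\medskip
\noindent\textbf{Step 4. The value of the scheme.}
Let $k$ be active. By \eqref{eq:l2}, all but $o(g)$ of the sets $S_{k,j}$ lie in a remaining seed and satisfy \eqref{eq:seed} with their gain in place of $\hat u$. Call these sets \emph{good}. Fix $\varepsilon>0$ and let $u\ge0$. By \eqref{eq:l2}, only $O(g/\varepsilon^2)=o(m)$ good sets have gain greater than $\varepsilon$. So there is a first good set with gain at most $u+\varepsilon$. All earlier good sets have gain greater than $u$, and \eqref{eq:seed} gives
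\[
D_k(x)n-d\le g\Big(u+\varepsilon+\sum_{(i,S):\ |S|=k,\ u_{i,S}>u}m_i\gamma_k(S)\Big)+o(g).
\]
Taking the infimum over $u$ and letting $\varepsilon\to0$, we get $D_k(x)n-d\le(e_k+o(1))g$. This also holds for inactive $k$, because $e_k\ge0$.

For every $\lambda\in\Lambda$, the nonnegativity of $\pi_\lambda$ gives
\[
\sum_k\lambda_kD_k(x)n=\tau n+\sum_Tx_Tn\,\pi_\lambda(T)\ge\tau n+g\sum_im_i\pi_\lambda(T_i).
\]
Consequently,
\[
\tau n-d\le g\min_{\lambda\in\Lambda}\Big(\sum_k\lambda_ke_k-\sum_im_i\pi_\lambda(T_i)\Big)+o(g)\le(\kappa+o(1))g.\qedhere
\]
\end{proof}

\appendix

\section{Proof of Lemma~\ref{lem:plant}}\label{app:plant}

We build a fractional matching from truncated likelihood ratios, in the spirit of the soft covering argument of Wyner~\cite{Wyner}. We round it with the following form of the Frankl--R\"odl--Pippenger theorem.

\begin{theorem}[See Kahn~\cite{Kahn}]\label{thm:kahn}
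For every $t\ge2$ and $\varepsilon>0$ there is $\zeta>0$ with the following property. Suppose that the edges of a $t$-uniform hypergraph have nonnegative weights, with total at most $1$ at every vertex and at most $\zeta$ at every pair of vertices. Then some matching has size at least $1-\varepsilon$ times the total weight.
\end{theorem}

\begin{proof}[Proof of Lemma~\ref{lem:plant}]
It suffices to obtain the bound $O(\varepsilon\ln n)$ for each fixed $\varepsilon\in(0,1)$, with an implicit constant independent of $\varepsilon$. Replace $\psi_i$ by $(1-\varepsilon)\psi_i$. The squared distances between the old and new $\nu_R$ add up to $O(\varepsilon^2\ln n)$. Let $h(W)$ be the new left side of \eqref{eq:adm}. Then $h(W)\le|W|-1-\varepsilon$ for $|W|\ge2$.

Add a new type of block, consisting of one auxiliary random row $(X_1,\dots,X_t)$, with the function $\prod_v(X_v-p)$. This does not change $h(W)$ for $W\neq[t]$. Choose its mass so that $h([t])=t-1-\varepsilon$.

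Split the columns into $t$ classes of size $N$, and consider tuples $J$ whose $v$-th column lies in the $v$-th class. Let
\[
L_W(J):=\prod_R\big(1+\eta\psi_R^W\big)\qquad\text{and}\qquad L:=L_{[t]},
\]
where $\psi_R$ is the function of the type of $R$, evaluated on the submatrix $R\times J$. Then $L_W$ is the conditional expectation of $L$ given the columns in $W$, and $L_{\{v\}}=1$. Under the law with density $L$, the blocks are independent, and $\ln L_W$ has mean $(h(W)+o(1))\ln n$ and variance $O(\ln n)$.

Call $J$ \emph{typical} if $|\ln L_W(J)-h(W)\ln n|\le\frac\varepsilon2\ln n$ for all nonempty $W$. Give $J$ the weight $w(J):=N^{1-t}L(J)$ if it is typical, and weight $0$ otherwise. Let $w(a)$ and $w(a,a')$ be the total weights at a column and at a pair of columns. Chebyshev's inequality under the law with density $L$ gives $\E w(a)=1-o(1)$.

Suppose that $J$ and $J'$ agree exactly in the positions $W$. Conditioning on their common columns gives
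\[
\E[w(J)w(J')]\le N^{2-2t}\,\E\big[L_W^2\,\mathbf 1_{L_W\le n^{h(W)+\varepsilon/2}}\big].
\]
The last expectation is at most $1$ if $|W|=1$. It is at most $n^{|W|-1-\varepsilon/2}$ if $|W|\ge2$, because $\E L_W=1$. At most $N^{2t-|W|-1}$ such pairs $(J,J')$ share a given column. Therefore
\[
\E[w(a)^2]\le1+o(1)\qquad\text{and}\qquad\E\sum_{a'\ne a}w(a,a')^2=O(n^{-\varepsilon/2}).
\]
Call $a$ \emph{bad} if $|w(a)-1|>\zeta$, or if $w(a,a')>\zeta$ for some $a'\neq a$. If $\zeta\to0$ slowly enough, then $a$ is bad with probability $o(1)$, and $\E[w(a)\mathbf 1_{a\text{ bad}}]=o(1)$ by the Cauchy--Schwarz inequality. So with high probability the tuples without bad columns have total weight $(1-o(1))N$. Divide their weights by $1+\zeta$. Theorem~\ref{thm:kahn} gives a family $\mathcal J$ of $(1-o(1))N$ disjoint typical tuples.

Let $\hat\nu'_R$ be the empirical distributions of $\mathcal J$. By Lemma~\ref{lem:entropy} and typicality,
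\begin{align*}
\sum_R\KL(\hat\nu'_R\|\nu_R)&=\sum_R\KL(\hat\nu'_R\|\mu)-\frac1{|\mathcal J|}\sum_{J\in\mathcal J}\ln L(J)\\
&\le(t-1)\ln n+O(1)-(t-1-3\varepsilon/2)\ln n\le2\varepsilon\ln n .
\end{align*}
By Pinsker's inequality, $\sum_R\|\hat\nu'_R-\nu_R\|_1^2\le4\varepsilon\ln n$.

Group the remaining columns, if any, into $\ell N$ tuples arbitrarily, where $\ell=o(1)$. Let $\hat\nu''_R$ be their empirical distributions. Lemma~\ref{lem:entropy} and the bound $\sum_R\|\nu_R-\mu\|_1^2=O(\ln n)$ give
\[
\ell^2\sum_R\|\hat\nu''_R-\nu_R\|_1^2=O(\ell^2\ln n+\ell)=o(\ln n).
\]
Since $\hat\nu_R=(1-\ell)\hat\nu'_R+\ell\hat\nu''_R$, the required bound follows.
\end{proof}

\section{Proofs of Lemmas~\ref{lem:rho} and~\ref{lem:poisson}}\label{app:twins}

We use Cram\'er's moderate deviation theorem in the following form; see~\cite[Proposition 4.6]{CFS}. If $X$ is a sum of at most $n$ independent, uniformly bounded variables and has variance $V=\Omega(n)$, then
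\[
\Pr[X\le\E X-a\sqrt V]=\Phi(-a)\big(1+O((1+a^3)/\sqrt n)\big)\qquad\text{for }0\le a\le\ln n.
\]
Suppose that $\E X=\theta n+\tO(1)$ and $V=\sigma^2n+\tO(\sqrt n)$. Replacing these parameters by $\theta n$ and $\sigma^2n$ causes a further relative error of $\tO(n^{-1/2})$. Deviations with $a>\ln n$ have negligible probability. As $F(y_3)=\tO(\sqrt n)$, we obtain
\begin{equation}\label{eq:tail}
\binom n2\Pr[X\le y]=F(y)+\tO(1)\qquad\text{uniformly for }y\le y_3+\tO(1).
\end{equation}
For an interval $I$, let $F(I)$ be the increment of $F$ over $I$. In the range of \eqref{eq:tail}, moving the endpoints by $\tO(1)$ changes $F(I)$ by $\tO(1)$. Also, $y_{i+1}-y_i\ge\sqrt n/\tO(1)$.

\begin{proof}[Proof of Lemma~\ref{lem:rho}]
Let $\mathcal C$ be the graph whose edges are the pairs $Q$ with $r(Q)\le y_3$.

\medskip
\noindent\textbf{Step 1. Stars and matchings in $\mathcal C$.}
Fix $k$ and distinct vertices $u,v_1,\dots,v_k$. Up to $O(1)$, the sum $\sum_ir(\{u,v_i\})$ is a sum of independent bounded terms, one for each other vertex. Each term has mean $k\theta$ and variance $k\sigma^2(1+(k-1)\chi)$, where
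\[
\chi=\frac{pq-\theta^2}{\sigma^2}=\frac{1-4pq}{2-4pq}<\frac1{26},
\]
because $p>0.4$. Since $\theta n-y_3\sim\sigma\sqrt{3n\ln n}$, Bernstein's inequality bounds the expected number of $k$-edge stars in $\mathcal C$ by
\[
n^{k+1-\frac{3k}{2(1+(k-1)\chi)}+o(1)}.
\]
This is $O(n^{1/9})$ for $k=2$ and $O(n^{-1/2})$ for $k=5$. So with high probability $\Delta(\mathcal C)\le4$, and the set $\mathcal D$ of edges of $\mathcal C$ that meet another edge has size $\tO(n^{1/9})$.

Next fix an interval $I\subseteq(-\infty,y_3]$, and let $k:=\lceil\ln^2n\rceil$. For each of $k$ disjoint pairs, count the vertices outside all these pairs that are mixed with it. The counts are independent, and each is within $2k$ of the corresponding value of $r$. By \eqref{eq:tail}, the expected number of ordered $k$-tuples of disjoint pairs with $r\in I$ is at most $B^k$, where $B=F(I)+\tO(1)$. A matching of $2B+k$ such pairs would give at least $(2B)^k$ tuples. Hence, with very high probability, every matching of pairs with $r\in I$ has size $\tO(F(I)+1)$.

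\medskip
\noindent\textbf{Step 2. The definition of $\rho$.}
For an induced subgraph $H$ of $G$, let $r_H$ be the function $r$ computed in $H$. Let $M(H)$ be the set of pairs $P\subseteq V(H)$ with $r_H(P)\le y^*$ that meet no other such pair. Define
\[
\rho_H(Q):=r_H(Q)-\sum_{P\in M(H-Q)}\bxi(Q,P)\qquad\text{and}\qquad\rho:=\rho_G .
\]
Let $\mathcal E$ be the event that the following hold, with fixed and sufficiently large powers of $\ln n$.
\begin{enumerate}[label=(\alph*)]
\item Every matching in $\mathcal C$ has size $\tO(\sqrt n)$.
\item Every matching of pairs with $y^*<r\le y^*+4$ has size $\tO(1)$.
\item $|\rho(Q)-r(Q)|=\tO(n^{1/4})$ for all $Q$.
\end{enumerate}
Call $H=G-X$, where $|X|\le4$, \emph{tame} if $|M(H)|$ obeys the bound in (a). As $M(H)$ is a matching in $\mathcal C$, (a) implies that all such $H$ are tame. By Step~1, and by Hoeffding's inequality conditionally on $G-Q$, the event $\mathcal E$ holds with very high probability. On $\mathcal E$ we have $U(y_2)\subseteq\mathcal C$, so Step~1 proves (i).

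Let $\mathcal G:=\mathcal E\cap\{\Delta(\mathcal C)\le4\}$. On $\mathcal E$, the number $|\mathcal C|$ of edges is at most $\tO(\sqrt n)\Delta(\mathcal C)$. If $\Delta(\mathcal C)\ge5$, then $\Delta(\mathcal C)$ is at most five times the number of five-edge stars. Therefore
\begin{equation}\label{eq:bad}
\E\big[|\mathcal C|\,\mathbf 1_{\mathcal G^c}\big]=\tO(1).
\end{equation}
Suppose that $\mathcal G$ holds and $|X|\le4$. The graphs $\{r_G\le y^*\}$ and $\{r_{G-X}\le y^*\}$ differ only in edges of $\mathcal C$ meeting $X$ and in pairs with $y^*<r\le y^*+4$. There are $\tO(1)$ of these. Changing one edge of a graph changes its set of isolated edges by $O(1)$ edges. Thus, on $\mathcal G$,
\begin{equation}\label{eq:stable}
|M(G)\triangle M(G-X)|=\tO(1),\qquad\text{and so}\qquad|\rho(Q)-\rho_{G-Q'}(Q)|=\tO(1)
\end{equation}
for all disjoint pairs $Q$ and $Q'$.

\medskip
\noindent\textbf{Step 3. Counting pairs.}
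For an interval $I\subseteq(-\infty,y_2]$, let $Y_I$ count the pairs with $\rho(Q)\in I$. Given a tame $G-Q$, the variable $\rho(Q)$ is a sum of independent bounded terms, one for each pair of $M(G-Q)$ and one for each remaining vertex. Its mean is $\theta(n-2)$ and its variance is $\sigma^2n+\tO(\sqrt n)$. So \eqref{eq:tail} and \eqref{eq:bad} give
\[
\E[Y_I\mathbf 1_{\mathcal G}]=F(I)+\tO(1).
\]
For disjoint $Q$ and $Q'$, given a tame $G-Q-Q'$, the variables $\rho_{G-Q'}(Q)$ and $\rho_{G-Q}(Q')$ are independent and satisfy \eqref{eq:tail}. On $\mathcal G$, each pair counted by $Y_I$ meets at most seven counted pairs, including itself. So \eqref{eq:stable} gives
\[
\E[Y_I^2\mathbf 1_{\mathcal G}]\le(F(I)+\tO(1))^2+7\,\E[Y_I\mathbf 1_{\mathcal G}].
\]
Combining the two estimates, we get
\begin{equation}\label{eq:var}
\E\big[(Y_I-F(I))^2\,\mathbf 1_{\mathcal G}\big]=\tO(F(I)+1).
\end{equation}

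We now use the dyadic argument of Rademacher and Menshov. Parametrize $(-\infty,y_2]$ by $F(y)-F(y^*)$. For $0\le j\le\log_2n$, sum \eqref{eq:var} over the dyadic subintervals of $(-2^j,2^j]$ of length at least $1$, each intersected with the parameter range. The sum is $\tO(2^j)$. By Markov's inequality, with high probability, for all $j$ each of these intervals has $|Y_I-F(I)|=\tO(2^{j/2})$. An interval starting at $0$ is a union of $O(\ln n)$ dyadic intervals and a part of a unit interval. Hence
\begin{equation}\label{eq:count}
|U(y)|-|U(y^*)|=F(y)-F(y^*)+\tO\big(\sqrt{s(y)+1}\big)\qquad\text{for all }y\le y_2.
\end{equation}

It remains to compare $|U(y^*)|$ with $Z$. Let $y_0:=y^*-n^{0.3}$ and $I:=(y_0,y^*]$. Let $Y'$ count the pairs with $r(Q)>y_0$ and $\rho(Q)\le y^*$, and let $Y''$ count those with $r(Q)\in I$. By (c), $|U(y^*)|-Z=Y'-Y''$.

The proof of \eqref{eq:var} applies to $Y''$, with $r$ in place of $\rho$. It also applies to $Y'$. Indeed, given a tame $G-Q$, Hoeffding's inequality shows that
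\[
\Pr[r(Q)>y_0,\ \rho(Q)\le y^*]=\Pr[\rho(Q)\le y^*]-\Pr[r(Q)\le y_0]+n^{-\omega(1)},
\]
and \eqref{eq:tail} evaluates both terms. The same identity holds in $G-Q'$, given a tame $G-Q-Q'$, with the thresholds moved by $\tO(1)$. So with high probability both $Y'$ and $Y''$ equal $F(I)+\tO(n^{0.15})$. Together with \eqref{eq:count}, this proves (ii).

\medskip
\noindent\textbf{Step 4. The effect of merging $U(y)$.}
For a pair $Q$, let $M_Q(y)$ be the set of isolated edges of the graph $\{P\subseteq V(G-Q):\rho_{G-Q}(P)\le y\}$. Both $M_Q(y)$ and $M(G-Q)$ are matchings determined by $G-Q$, and $M_Q(y)$ takes at most $n^2$ values as $y$ varies. Condition on $G-Q$ and apply Hoeffding's inequality to each of the two set differences. With very high probability, for all $Q$ and $y$,
\begin{equation}\label{eq:hoef}
\Big|\sum_{P\in M_Q(y)}\bxi(Q,P)-\big(r(Q)-\rho(Q)\big)\Big|\le\ln n\cdot\sqrt{|M_Q(y)\triangle M(G-Q)|}.
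\end{equation}

Let $y\le y_1$. By \eqref{eq:stable}, a pair in $M_Q(y)\triangle U(y)$ is an edge of $\mathcal C$ meeting $Q$, or lies in $\mathcal D$, or has $\rho$-value within $\tO(1)$ of $y$. So \eqref{eq:count} gives
\[
|M_Q(y)\triangle U(y)|=\tO\big(\sqrt{s(y)}+n^{1/9}\big).
\]
Also, \eqref{eq:count} gives $|U(y)\triangle U(y^*)|=\tO(s(y)+1)$. By (c) and \eqref{eq:count}, $U(y^*)$ differs from $\{r\le y^*\}$ in $\tO(n^{1/4})$ pairs. By \eqref{eq:stable}, the latter set differs from $M(G-Q)$ in at most $|\mathcal D|+\tO(1)$ pairs. So the right side of \eqref{eq:hoef} is $\tO(\sqrt{s(y)}+n^{1/8})$, and
\[
\sum_{P\in U(y)}\bxi(Q,P)=r(Q)-\rho(Q)+\tO\big(\sqrt{s(y)}+n^{1/8}\big).
\]
Finally, $\xi(Q,P)=\bxi(Q,P)+c$ for all but at most eight pairs $P\in U(y)$. This proves (iii).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:poisson}]
By \eqref{eq:tail}, $\E Z=F(y^*)+\tO(1)$, and $F(y^*)$ has order $\sqrt{n/\ln n}$. So it suffices to show that $Z$ is within $o(1)$, in total variation, of a Poisson variable with the same mean. Fix a pair $Q$, and couple $G$ with a graph $G'$ distributed as $G$ conditioned on $r(Q)\le y^*$. By symmetry, the coupling form of the Stein--Chen method~\cite[Theorem 1.B]{BHJ} bounds this distance by $\E|Z(G)-(Z(G')-1)|$.

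To construct $G'$, sample a value $r'$ from the conditional law of $r(Q)$, independently of $G$. If $r'<r(Q)$, choose $r(Q)-r'$ of the vertices mixed with $Q$ uniformly at random, and resample their edges to $Q$ conditioned on not being mixed. If $r'>r(Q)$, do the reverse. This gives the required law. Since $\Pr[r(Q)\le y^*]\ge n^{-2}$, Hoeffding's inequality gives $\E|r(Q)-r'|=\tO(\sqrt n)$. So a given vertex is resampled with probability $\tO(n^{-1/2})$, independently of $G-Q$.

A pair $P$ disjoint from $Q$ can be counted in exactly one of $Z(G)$ and $Z(G')$ only if $y^*-2<r_{G-Q}(P)\le y^*$ and a vertex of $P$ is resampled. By \eqref{eq:tail}, the expected number of such pairs is $\tO(n^{-1/2})$. The pairs meeting $Q$ contribute $\tO(n^{-1/2})$ to $\E Z(G)$. By symmetry and the bound on two-edge stars in Step~1, the pairs other than $Q$ that meet $Q$ contribute $O(n^{1/9})/\E Z=o(1)$ to $\E Z(G')$. Hence the distance is $o(1)$.
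\end{proof}

\end{document}
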